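\documentclass[reqno,12pt]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand\bR{\mathbb{R}}
\newcommand\cC{\mathcal{C}}
\newcommand\cR{\mathcal{R}}

\begin{document}

\title[Schauder estimates without localization]
{Schauder estimates for PDEs with growing coefficients without localization}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Krylov and Priola on global Schauder estimates and solvability for parabolic equations with growing coefficients that are measurable in time and H\"older continuous in space. The solution is convolved with a Gaussian whose variance increases linearly in time, and the weak maximum principle is applied to the derivatives of the result. No coefficients are frozen, and no Schauder estimate for a model equation is used. The proof also shows that the leading coefficients need not be bounded.
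\end{abstract}

\maketitle

\section{Introduction}

This paper is about the operator
$$
Lu=a^{ij}(t,x)D_{ij}u+b^{i}(t,x)D_{i}u-c(t,x)u,
$$
where repeated indices are summed, and the equation
\begin{equation}\label{eq}
u_{t}+Lu=f\quad\text{in }(T,\infty)\times\bR^{d},
\end{equation}
where $-\infty\le T<\infty$. The data are measurable in $t$ and uniformly $\alpha$-H\"older continuous in $x$ on balls of radius one, so they may grow linearly. In addition $a\ge\delta I$ and $c\ge\delta$ for some $\delta>0$, and $f/c$ is bounded.

For bounded $a$, Krylov and Priola \cite{KP} proved that \eqref{eq} has a unique solution with $\sup_{t}\|u(t,\cdot)\|_{2+\alpha}<\infty$, and they estimated this norm independently of the sizes of $b$ and $c$. We give a simpler proof of their theorem and of its elliptic and Cauchy versions. The boundedness of $a$ turns out to be unnecessary.

The proof rests on one identity. Let $P_{s}=e^{s\Delta}$ be the heat semigroup, let $D^{\beta}$ be a derivative in $x$ of order $k=3$ or $k=4$, and put
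$$
v(t,\cdot)=D^{\beta}P_{\sigma(t)}u(t,\cdot),\qquad
\sigma(t)=s+\delta(t-t_{0}).
$$
Then
\begin{equation}\label{idea}
v_{t}+(L-\delta\Delta)v=D^{\beta}P_{\sigma}f+[L,D^{\beta}P_{\sigma}]u .
\end{equation}
The right-hand side involves only increments of $a,b,c,f$. For small $\sigma$ it is of order $\sigma^{(\alpha-k)/2}$, with a constant that depends on $u$ only through its $C^{2}$ norm. The operator $L-\delta\Delta$ may be degenerate, but it obeys the maximum principle. Hence $v(t_{0},\cdot)=D^{\beta}P_{s}u(t_{0},\cdot)$ is of order $s^{(2+\alpha-k)/2}$, and this is the H\"older estimate for $D^{2}u$.

Let us compare this with earlier work. For bounded coefficients that are irregular in time, Schauder estimates go back to Brandt \cite{B}, who also relied on the maximum principle; see \cite{Lo} for the Cauchy problem. Smooth unbounded coefficients are treated in \cite{DL}, \cite{Lu}, \cite{Lo2}. The proof in \cite{KP} starts from the Schauder estimate for $a^{ij}(t)D_{ij}$, which is quoted from the literature, and extends it to lower order terms depending on $t$. The coefficients are then frozen along an integral curve of $b$, a solution of an ordinary differential equation is subtracted from $u$, and the difference is multiplied by a moving cutoff function. None of these steps occurs below, and we do not need the embedding lemma of \cite{KP} on regularity in time. Freezing along the flow of the drift is also the basis of the later results \cite{CHM}, \cite{CMP} on degenerate and nonlocal equations.

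The closest method known to us comes from nonlocal equations. One applies a Littlewood--Paley projection to the equation, estimates a commutator, and uses a frequency localized maximum principle. This principle is due to Wang and Zhang \cite{WZ}; for its use in Schauder theory see Ling and Zhao \cite{LZ} and Li and Zhao \cite{LiZ}. In the supremum norm it is false for the Laplacian. Choi and Ryu \cite{CR} discuss this failure and recover the principle in an equivalent norm when $a=a(t)$, but they return to localization when $a$ depends on $x$. In \eqref{idea} the moving scale $\sigma(t)$ makes the ordinary maximum principle sufficient. We have not seen this device used for Schauder estimates.

The other ingredients are not new. The description of H\"older spaces by the heat semigroup is classical \cite{Ta}. Proving Schauder estimates by bounding higher derivatives of a mollified solution is an idea of Trudinger \cite{Tr}; see \cite{Ba} for the parabolic case. In that approach the coefficients are still frozen. Commutators with a mollifying semigroup are used in \cite{OW}, and differentiating along a semigroup is familiar from Duhamel's formula and from \cite{BGL}. For $a=a(t)$ it is known that the excess $a-\delta I$ does not worsen the constants \cite{KP2}. From \cite{KP} we take, in shortened form, the proof of the maximum principle, the plan of obtaining existence by continuity and truncation, and the reduction of the elliptic and Cauchy problems to \eqref{eq}. All the facts we need from these sources are proved here.

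Section \ref{sec:main} contains the statements and the two reductions just mentioned. In Section \ref{sec:heat} we justify \eqref{idea} and estimate its right-hand side. The a priori estimate and the existence theorem are proved in Section \ref{sec:proof}.

\section{Main results}\label{sec:main}

Fix $\alpha\in(0,1)$ and $\delta,K\in(0,\infty)$. The functions $a,b,c,f$ are defined and measurable on $\bR^{d+1}$.

\begin{hypothesis}\label{H1}
(i) The matrix $a=(a^{ij})$ is symmetric, $a\ge\delta I$, and $c\ge\delta$.

(ii) The functions $a(t,0)$, $b(t,0)$, $c(t,0)$ are locally bounded on $\bR$. If $h$ is any of $a^{ij},b^{i},c$, then
$$
|h(t,x)-h(t,y)|\le K|x-y|^{\alpha}\quad\text{for }t\in\bR,\ |x-y|\le1.
$$
\end{hypothesis}

\begin{hypothesis}\label{H2}
For some constants $F_{0},F_{\alpha}$ we have $|f|\le F_{0}c$ and
$$
|f(t,x)-f(t,y)|\le F_{\alpha}|x-y|^{\alpha}\quad\text{for }t\in\bR,\ |x-y|\le1.
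$$
\end{hypothesis}

Cutting a segment into pieces of length one and a remainder, we get, for all $x,y\in\bR^{d}$,
\begin{equation}\label{mod}
\begin{split}
|h(t,x)-h(t,y)|&\le K(|x-y|^{\alpha}+|x-y|),\\
|f(t,x)-f(t,y)|&\le F_{\alpha}(|x-y|^{\alpha}+|x-y|).
\end{split}
\end{equation}
In particular, on bounded time intervals $a,b,c,f$ are bounded by a constant times $1+|x|$. Being continuous in $x$, they are measurable in $t$ for every $x$.

For functions on $\bR^{d}$ we write
$$
\|g\|_{0}=\sup|g|,\quad
[g]_{\alpha}=\sup_{x\ne y}\frac{|g(x)-g(y)|}{|x-y|^{\alpha}},\quad
\|g\|_{\alpha}=\|g\|_{0}+[g]_{\alpha},
$$
$$
\|g\|_{2}=\|g\|_{0}+\|Dg\|_{0}+\|D^{2}g\|_{0},\quad
\|g\|_{2+\alpha}=\|g\|_{2}+[D^{2}g]_{\alpha}.
$$
The last norm defines the space $C^{2+\alpha}$. By Taylor's formula, the first and second difference quotients of $g\in C^{2+\alpha}$ with step $\rho$ differ from $Dg$ and $D^{2}g$ by at most $N(d)\rho\|D^{2}g\|_{0}$ and $N(d)\rho^{\alpha}[D^{2}g]_{\alpha}$, respectively. This gives the usual interpolation inequality
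\begin{equation}\label{interp}
\|g\|_{2}\le\varepsilon[D^{2}g]_{\alpha}+N(\varepsilon,\alpha,d)\|g\|_{0},
\quad\varepsilon>0.
\end{equation}

Let $\bR^{d+1}_{T}=\{(t,x)\in\bR^{d+1}:t\ge T\}$. All times other than $T$ are finite. We denote by $\cC^{2+\alpha}(T)$ the set of locally Lipschitz functions $u$ on $\bR^{d+1}_{T}$ such that
$$
\sup_{t\ge T}\|u(t,\cdot)\|_{2+\alpha}<\infty .
$$
For such $u$ the derivatives $Du$ and $D^{2}u$ are continuous in $(t,x)$, because they are uniform limits of difference quotients. An equation or inequality containing $u_{t}$ is required to hold, for each $x$, at almost every $t$. Thus \eqref{eq} means that
\begin{equation}\label{int}
u(t,x)-u(s,x)=\int_{s}^{t}(f-Lu)(r,x)\,dr,\quad T\le s<t,\ x\in\bR^{d}.
\end{equation}

\begin{remark}
In \cite{KP} it is also assumed that $a\le KI$. Moreover, the class $\cC^{2+\alpha}(T)$ is slightly smaller there: $u_{t}$ must have a locally bounded version that is $\alpha$-H\"older continuous in $x$, uniformly on bounded subsets of $\bR^{d+1}_{T}$. For a solution, $f-Lu$ is such a version, so both classes contain the same solutions. Therefore the four theorems below contain Theorems 2.4, 2.5, 2.6, and 2.8 of \cite{KP}.
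\end{remark}

From now on Hypotheses \ref{H1} and \ref{H2} are in force, and $T\in[-\infty,\infty)$. By $N$ and $N_{0}$ we denote constants depending only on $\delta,\alpha,d,K$.

\begin{theorem}\label{th:est}
If $u\in\cC^{2+\alpha}(T)$ is a solution of \eqref{eq}, then
\begin{equation}\label{est}
\sup_{t\ge T}\|u(t,\cdot)\|_{2+\alpha}\le N(F_{0}+F_{\alpha}).
\end{equation}
\end{theorem}

\begin{theorem}\label{th:ex}
Equation \eqref{eq} has exactly one solution in $\cC^{2+\alpha}(T)$.
\end{theorem}

The elliptic result is a consequence of these two.

\begin{theorem}\label{th:ell}
If $a,b,c,f$ do not depend on $t$, then the equation $Lu=f$ has exactly one solution $u\in C^{2+\alpha}$, and $\|u\|_{2+\alpha}\le N(F_{0}+F_{\alpha})$ with the constant from \eqref{est}.
\end{theorem}

\begin{proof}
Time translates of the solution of \eqref{eq} in $\cC^{2+\alpha}(-\infty)$ are again solutions. By uniqueness this solution is independent of $t$, and so $Lu=f$. Conversely, any $u\in C^{2+\alpha}$ with $Lu=f$ is a solution of \eqref{eq} in $\cC^{2+\alpha}(-\infty)$. This gives uniqueness and the estimate.
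\end{proof}

For the Cauchy problem fix $S\in(T,\infty)$. Here the hypotheses are needed only for $t\in(T,S)$. Throughout the paper
$$
L_{0}=\delta\Delta-\delta .
$$

\begin{theorem}\label{th:cauchy}
For every $g\in C^{2+\alpha}$ there is exactly one $u\in\cC^{2+\alpha}(T)$ such that $u_{t}+Lu=f$ in $(T,S)\times\bR^{d}$ and $u(t,\cdot)=g$ for $t\ge S$. It satisfies
$$
\sup_{t\ge T}\|u(t,\cdot)\|_{2+\alpha}\le N(F_{0}+F_{\alpha}+\|g\|_{2+\alpha}).
$$
\end{theorem}

\begin{proof}
For $t\notin(T,S)$ replace $L$ by $L_{0}$ and $f$ by $L_{0}g$. The hypotheses still hold, with $F_{0}$ and $F_{\alpha}$ increased by $N\|g\|_{2+\alpha}$. By Theorem \ref{th:ex}, the only solution of the new equation in $\cC^{2+\alpha}(S)$ is $g$. Hence its solutions in $\cC^{2+\alpha}(T)$ are exactly the solutions of the Cauchy problem, and Theorems \ref{th:est} and \ref{th:ex} apply.
\end{proof}

\section{Mollification at a scale depending on time}\label{sec:heat}

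For $s>0$ let
$$
p_{s}(z)=(4\pi s)^{-d/2}e^{-|z|^{2}/(4s)},\qquad P_{s}g=p_{s}*g,
$$
and let $P_{0}g=g$. We first record the part of the classical description of H\"older spaces that we need.

\begin{lemma}\label{lem:holder}
Let $g$ be a bounded continuous function on $\bR^{d}$. Suppose that, for a constant $H$ and all $s\in(0,1]$,
$$
\|DP_{s}g\|_{0}\le Hs^{(\alpha-1)/2},\qquad
\|\Delta P_{s}g\|_{0}\le Hs^{(\alpha-2)/2}.
$$
Then $[g]_{\alpha}\le(1+4/\alpha)H+2\|g\|_{0}$.
\end{lemma}

\begin{proof}
Let $0<|x-y|\le1$ and $s=|x-y|^{2}$. Since $P_{s}g-g=\int_{0}^{s}\Delta P_{r}g\,dr$, we have
$$
|g(x)-g(y)|\le|x-y|\,\|DP_{s}g\|_{0}+2\|P_{s}g-g\|_{0}
\le(1+4/\alpha)H|x-y|^{\alpha}.
$$
For $|x-y|>1$ use $|g(x)-g(y)|\le2\|g\|_{0}$.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{lem:key}
Let $u\in\cC^{2+\alpha}(T)$ be a solution of \eqref{eq}, and set
\begin{equation}\label{M}
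M=F_{\alpha}+\sup_{t\ge T}\|u(t,\cdot)\|_{2}.
\end{equation}
Take $t_{0}\ge T$, $s>0$, and a multi-index $\beta$ of order $k\in\{3,4\}$. For $t\ge t_{0}$ put
$$
\sigma=\sigma(t)=s+\delta(t-t_{0}),\qquad
v(t,\cdot)=D^{\beta}P_{\sigma(t)}u(t,\cdot).
$$
Then $v\in\cC^{2+\alpha}(t_{0})$ and
\begin{equation}\label{key}
|v_{t}+(L-\delta\Delta)v|\le N_{0}M(\sigma^{(\alpha-k)/2}+1).
\end{equation}
\end{lemma}

\begin{proof}
We have $v=q_{\sigma}*u$, where
$$
q_{r}(z)=D^{\beta}p_{r}(z)=r^{-(d+k)/2}q_{1}(z/\sqrt r).
$$
This kernel satisfies $\partial_{r}q_{r}=\Delta q_{r}$ and $\int q_{r}\,dz=0$. By scaling,
\begin{equation}\label{moment}
\begin{split}
\int_{\bR^{d}}|q_{r}(z)|(|z|^{\alpha}+|z|)\,dz
&\le N(r^{(\alpha-k)/2}+r^{(1-k)/2})\\
&\le 2N(r^{(\alpha-k)/2}+1).
\end{split}
\end{equation}
Also $\|q_{\sigma}\|_{L_{1}}\le Ns^{-k/2}$, so that $\|v(t,\cdot)\|_{2+\alpha}$ is bounded for $t\ge t_{0}$.

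For fixed $x,y$ the function $t\mapsto q_{\sigma(t)}(x-y)u(t,y)$ is locally Lipschitz, with derivative
$$
\delta\,\Delta q_{\sigma}(x-y)\,u(t,y)+q_{\sigma}(x-y)(f-Lu)(t,y).
$$
Since $\sigma\ge s$ and $f-Lu$ grows at most linearly in $y$, this expression is dominated by an integrable function of $y$, locally uniformly in $(t,x)$. Integrating in $t$ and $y$ and using Fubini's theorem, we find that $v$ is locally Lipschitz and
$$
v_{t}=\delta\Delta v+q_{\sigma}*(f-Lu).
$$
Now add $(L-\delta\Delta)v$ to both sides. Because $D_{i}v=q_{\sigma}*D_{i}u$, $D_{ij}v=q_{\sigma}*D_{ij}u$, and $\int q_{\sigma}\,dz=0$, the result is
$$
\big(v_{t}+(L-\delta\Delta)v\big)(x)=\int_{\bR^{d}}q_{\sigma}(x-y)R(x,y)\,dy,
$$
where the argument $t$ is omitted and
\begin{align*}
R(x,y)={}&f(y)-f(x)+\big(a^{ij}(x)-a^{ij}(y)\big)D_{ij}u(y)\\
&+\big(b^{i}(x)-b^{i}(y)\big)D_{i}u(y)-\big(c(x)-c(y)\big)u(y).
\end{align*}
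By \eqref{mod} we have $|R(x,y)|\le NM(|x-y|^{\alpha}+|x-y|)$, and \eqref{key} follows from \eqref{moment}.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

We need the weak maximum principle in the following form (cf.\ \cite[Theorem 4.1]{KP}).

\begin{lemma}\label{lem:max}
Let $A$ be either $L$ or $L-\delta\Delta$. If $v\in\cC^{2+\alpha}(T)$ and $v_{t}+Av\ge0$, then $v\le0$.
\end{lemma}

\begin{proof}
Fix $t_{0}\ge T$ and $S>t_{0}$, and work in $[t_{0},S]\times\bR^{d}$. There the coefficients grow at most linearly and $c\ge0$. Hence, for large $\lambda$, the function $\psi=e^{\lambda(S-t)}(1+|x|^{2})$ satisfies $\psi_{t}+A\psi\le-1$. For $\varepsilon>0$ let
$$
w=v-e^{\delta(t-S)}\sup|v|-\varepsilon\psi .
$$
Since $c\ge\delta$, we have $w_{t}+Aw\ge\varepsilon$. Moreover, $w<0$ for $t=S$ and for large $|x|$.

Suppose that $w$ is positive somewhere. Then it attains a positive maximum at a point $(t_{1},x_{1})$ with $t_{1}<S$, where $Dw=0$ and $D^{2}w\le0$. The functions $w,Dw,D^{2}w$ are continuous, the coefficients of $A$ are locally bounded, and its leading matrix is nonnegative. It follows that $Aw(t,x_{1})\le\varepsilon/2$ for all $t>t_{1}$ close to $t_{1}$. Thus $w_{t}(t,x_{1})\ge\varepsilon/2$ for almost all such $t$, which contradicts maximality.

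So $w\le0$. Letting $\varepsilon\downarrow0$ and then $S\to\infty$, we get $v(t_{0},\cdot)\le0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th:est}]
We have $(\partial_{t}+L)(\pm u-F_{0})=\pm f+cF_{0}\ge0$. By Lemma \ref{lem:max},
\begin{equation}\label{sup}
|u|\le F_{0}.
\end{equation}

Next, in the notation of Lemma \ref{lem:key}, put
$$
\gamma=\frac{k-2-\alpha}{2}\in(0,1),\qquad
\phi(t)=\frac{N_{0}M}{\gamma\delta}\big(\sigma(t)^{-\gamma}+1\big),\quad t\ge t_{0}.
$$
The function $\phi$ is smooth and bounded. Since $\sigma'=\delta$ and $c\ge\delta$,
$$
\phi_{t}+(L-\delta\Delta)\phi=\phi'-c\phi\le-N_{0}M(\sigma^{(\alpha-k)/2}+1).
$$
In view of \eqref{key}, Lemma \ref{lem:max} applies to $\pm v-\phi$, with $A=L-\delta\Delta$ and with $t_{0}$ in place of $T$. It gives $|v|\le\phi$. At $t=t_{0}$ this yields
$$
\|D^{\beta}P_{s}u(t_{0},\cdot)\|_{0}\le NMs^{(2+\alpha-k)/2},
\quad 0<s\le1,\quad|\beta|=k\in\{3,4\}.
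$$
These are the assumptions of Lemma \ref{lem:holder} for $g=D_{ij}u(t_{0},\cdot)$, with $H=NM$. As $t_{0}\ge T$ is arbitrary, recalling \eqref{M} we obtain
$$
\sup_{t\ge T}\|u(t,\cdot)\|_{2+\alpha}
\le NF_{\alpha}+N\sup_{t\ge T}\|u(t,\cdot)\|_{2}.
$$
The left-hand side is finite. Therefore \eqref{interp} with small $\varepsilon$ and \eqref{sup} imply \eqref{est}.
\end{proof}

The estimate just proved allows us to pass to the limit in the data.

\begin{lemma}\label{lem:lim}
Let $(a_{n},b_{n},c_{n},f_{n})$ satisfy Hypotheses \ref{H1} and \ref{H2} with constants independent of $n$, be locally bounded uniformly in $n$, and converge pointwise to $(a,b,c,f)$. If the corresponding equations have solutions $u_{n}\in\cC^{2+\alpha}(T)$, then \eqref{eq} has a solution in $\cC^{2+\alpha}(T)$.
\end{lemma}

\begin{proof}
By Theorem \ref{th:est}, $\|u_{n}(t,\cdot)\|_{2+\alpha}\le C$ with $C$ independent of $n$ and $t$. By their equations, the $u_{n}$ are then locally Lipschitz uniformly in $n$. The Arzel\`a--Ascoli theorem gives a subsequence converging locally uniformly to a locally Lipschitz function $u$. For each fixed $t$ this subsequence is precompact in $C^{2}$ on every closed ball, and $u(t,\cdot)$ is its only possible limit point. Hence along it $Du_{n}\to Du$ and $D^{2}u_{n}\to D^{2}u$ pointwise, and $\|u(t,\cdot)\|_{2+\alpha}\le C$. Dominated convergence now gives \eqref{int}.
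\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th:ex}]
Uniqueness is contained in Lemma \ref{lem:max}. For existence we may take $T=-\infty$, since a solution can be restricted. Let $\cC^{\alpha}$ be the Banach space of measurable functions on $\bR^{d+1}$ with finite norm $\|f\|=\sup_{t}\|f(t,\cdot)\|_{\alpha}$. Every $f\in\cC^{\alpha}$ satisfies Hypothesis \ref{H2} with $F_{0}=\|f\|/\delta$ and $F_{\alpha}=\|f\|$.

\smallskip
{\em Step 1: $L=L_{0}$ and $f\in\cC^{\alpha}$.}
By Lemma \ref{lem:lim} with $f_{n}=P_{1/n}f$, we may assume that each derivative of $f$ in $x$ is bounded. Omitting the argument $x$, set
$$
Q_{r}=e^{-\delta r}P_{\delta r},\qquad
u(t)=-\int_{t}^{\infty}Q_{r-t}f(r)\,dr .
$$
Each derivative of $u$ in $x$ is bounded and can be computed under the integral sign. For $s<t$ and $r>s$, the heat equation gives
$$
Q_{r-s}f(r)-Q_{(r-t)_{+}}f(r)=\int_{s}^{\min(r,t)}L_{0}Q_{r-\tau}f(r)\,d\tau .
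$$
Integrating over $r\in(s,\infty)$ and using Fubini's theorem, we get
$$
u(t)-u(s)-\int_{s}^{t}f(r)\,dr=-\int_{s}^{t}L_{0}u(\tau)\,d\tau .
$$
Thus $u\in\cC^{2+\alpha}(T)$ and \eqref{int} holds.

\smallskip
{\em Step 2: bounded coefficients and $f\in\cC^{\alpha}$.}
The operators $L_{\lambda}=L_{0}+\lambda(L-L_{0})$, $0\le\lambda\le1$, satisfy Hypothesis \ref{H1} with the same $\delta$ and $K$. Suppose that, for some $\mu\in[0,1]$, the equation $u_{t}+L_{\mu}u=g$ has a solution $u=Gg$ for every $g\in\cC^{\alpha}$. By uniqueness $G$ is linear. By Theorem \ref{th:est} and the boundedness of the coefficients, $\cR=(L-L_{0})G$ is a bounded operator in $\cC^{\alpha}$, and its norm is less than a constant $C$ independent of $\mu$.

If $|\lambda-\mu|\le1/C$, the Neumann series provides $g\in\cC^{\alpha}$ with $g+(\lambda-\mu)\cR g=f$. Then $u=Gg$ solves $u_{t}+L_{\lambda}u=f$. Step 1 lets us start from $\mu=0$, and we reach $\lambda=1$ in finitely many steps.

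\smallskip
{\em Step 3: the general case.}
Let $\pi_{n}$ be the map of $\bR^{d+1}$ that replaces each coordinate by the nearest point of $[-n,n]$, and let
$$
(a_{n},b_{n},c_{n},f_{n})=(a,b,c,f)\circ\pi_{n}.
$$
Since $\pi_{n}$ acts on each coordinate separately and does not increase distances, these functions satisfy Hypotheses \ref{H1} and \ref{H2} with the original constants. For each $n$ they are bounded, so Step 2 applies. They are also locally bounded uniformly in $n$ and converge pointwise to $(a,b,c,f)$. Lemma \ref{lem:lim} completes the proof.
\end{proof}

\end{document}
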